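\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title{\bf Static Wormhole Solutions with Charged Perfect Fluid or Pure
Maxwell Field in Modified Gauss-Bonnet Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper, we prove the existence of static spherically symmetric
traversable wormholes with isotropic matter in $R+f(\G)$ gravity, where $\G$
is the Gauss-Bonnet term. A neutral perfect fluid cannot join two flat ends for
any smooth $f$, so an electromagnetic field is included. Every model with
$f(0)=0$ and $f_{\G\G}(0)>0$, including the quadratic and exponential models,
then has smooth, geodesically complete wormholes with two flat ends and any
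sufficiently large throat charge. The fluid obeys $p=w\rho$ with any
prescribed $w$ and fills two layers whose mass tends to zero for large
wormholes. All four energy conditions hold everywhere when $-1/3\leq w\leq1$.
For a generic model of this class the fluid can be removed altogether, leaving
arbitrarily large wormholes whose only source is a source-free Maxwell field.
The proofs are analytic. Dynamical stability is not claimed.
\end{abstract}

\section{Introduction}

In general relativity (GR), matter obeying the null energy condition cannot
hold open a passage between two asymptotically flat regions \cite{MT,FSW}.
Modified theories of gravity offer a way around this restriction, since
additional curvature terms can defocus light rays while the matter remains
ordinary. One such theory is the $f(\G)$ gravity of Nojiri and Odintsov
\cite{NO}, in which a function of
$\G=R^2-4R_{\alpha\beta}R^{\alpha\beta}
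+R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}$ is added to the Einstein-Hilbert
Lagrangian.

A traversable wormhole (WH) is a horizon-free bridge whose area flares out at
a throat. When the matter is allowed to be anisotropic, one may prescribe the
metric and read off the density and the two pressures. For a perfect fluid or
a Maxwell field this is no longer possible, and the field equations have to be
solved. Bronnikov et al. \cite{BBS} showed that in GR isotropic matter, even
if exotic, admits no static spherical WH with two flat ends.

WH geometries in $f(\G)$ gravity have often been sought through symmetries.
Sharif et al. \cite{SNH} considered isotropic matter with $w=-1$ and obtained
shape functions numerically from a determining equation of the Noether
condition. They reported traversable and stable WHs for quadratic and
exponential models, while noting that the flaring-out condition fails for
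both. Naz et al. \cite{NMS} combined Noether and conformal symmetries for the
quadratic model with anisotropic matter. Charged anisotropic configurations
were examined in \cite{GS}.

Related results are known when the Gauss-Bonnet term is coupled to an
independent scalar field. Kanti et al. \cite{KKK} and Antoniou et al.
\cite{ABKKK} constructed WHs numerically, and Brihaye and Renaux \cite{BR}
added charge. The regular two-sided solutions of \cite{KKK,ABKKK} need a thin
shell at the throat, whose dynamics was recently found to be unstable
\cite{TBPA}. Ca\~nate et al. \cite{CSK,Can} obtained smooth ultrastatic WHs
with electromagnetic sources by adapting the scalar couplings to a chosen
metric. Giribet et al. \cite{GRS} built Maxwell-supported WHs in
five-dimensional Lovelock theory. Maldacena et al. \cite{MMP} joined two
nearly extremal Reissner-Nordstr\"om (RN) exteriors by a long
$AdS_2\times S^2$ neck, which is held open by a small quantum Casimir energy.

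In this paper, we settle the existence question of \cite{SNH} for a whole
class of models fixed in advance. Neutral fluids are excluded (Theorem 1),
charged fluids with any linear equation of state (EoS) suffice (Theorem 2),
and generically a Maxwell field alone suffices (Theorem 3). We borrow the long
neck from \cite{MMP}, but replace the Casimir energy by a classical standing
wave of $f_\G$. To our knowledge, neither existence result has appeared
before. Section \textbf{2} sets up the field equations. Section \textbf{3}
derives two balance laws from the point-like Lagrangian and treats the neutral
fluid. Section \textbf{4} constructs the WHs, section \textbf{5} discusses
equilibrium and stability, and the last section collects the conclusions.

\section{Basic Formalism of $f(\G)$ Gravity}

We work with the action
\begin{equation}
I=\frac{1}{16\pi}\int\left[R+f(\G)-F_{\alpha\beta}F^{\alpha\beta}\right]
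\sqrt{-g}\,d^4x+I_m,
\end{equation}
where $f$ is smooth and $I_m$ describes a perfect fluid that may carry charge.
The line element is written in terms of the proper radial distance $l$ as
\begin{equation}\label{metric}
ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega^2.
\end{equation}
A prime denotes $d/dl$. With $x=r'$ and $\nu=N'/N$, the sectional curvatures
are
\[
K=\frac{1-x^2}{r^2},\quad T=-\frac{\nu x}{r},\quad L=-\frac{r''}{r},\quad
S=-\frac{N''}{N},
\]
so that
\begin{equation}\label{GB}
R=2(K+S+2T+2L),\quad \G=8(SK+2TL).
\end{equation}
By a WH we mean a smooth solution with $N,r>0$ for all $l\in\mathbb{R}$ and
with two flat ends. This means that $r\to\infty$, $x\to\pm1$, $r\nu\to0$,
$\G\to0$ and $N$ has a positive limit as $l\to\pm\infty$.

We absorb a factor $8\pi$ into the fluid density $\rho$ and pressure $p$. If
$q(l)/r^2$ is the radial electric field, the total density and pressures are
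\[
\rho_{tot}=\rho+\frac{q^2}{r^4},\quad p_r=p-\frac{q^2}{r^4},\quad
p_t=p+\frac{q^2}{r^4},
\]
and Gauss's law gives the charge density $q'/(4\pi r^2)$. We introduce
\begin{gather*}
\phi=f_\G,\quad\psi=\phi',\quad U=\tfrac12(\G f_\G-f),\\
A=1-4\psi\nu,\quad H=1-4\psi x/r,\quad D=1-4\psi'.
\end{gather*}
The field equations, derived in the next section, are
\begin{align}
KD+2LH&=U+\rho_{tot},\label{E1}\\
KA+2TH&=U-p_r,\label{E2}\\
SH+LA+TD&=U-p_t.\label{E3}
\end{align}
By the generalized Bianchi identity they imply the Tolman-Oppenheimer-Volkoff
(TOV) equation
\begin{equation}\label{TOV}
p'+(\rho+p)\nu=(q^2)'/r^4.
\end{equation}
In particular, $q$ is constant wherever there is no fluid.

The energy conditions always refer to the total stress tensor of fluid and
field. A Maxwell field obeys the null, weak, strong and dominant conditions.
So does a fluid with $\rho\geq0$, $p=w\rho$ and $-1/3\leq w\leq1$, and hence so
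does their sum.

\section{Point-like Lagrangian and Balance Laws}

A variation of the metric gives
$\delta(\sqrt{-g}f)=\phi\,\delta(\sqrt{-g}\,\G)-2U\delta\sqrt{-g}$. We may
therefore vary $R+\phi\G-2U$ with $\phi$ and $U$ held fixed, and spherical
symmetry may be imposed before varying \cite{Pal}. We replace $dl$ by $B\,dl$
in (\ref{metric}) and integrate by parts, using
$Nr^2\G=-8[N'(1-x^2)]'$ for $B=1$. The point-like Lagrangian is
\begin{equation}
\mathcal{L}=2NB+\frac{2Nr'^2+4rr'N'}{B}
+8\phi'N'\left(\frac1B-\frac{r'^2}{B^3}\right)-2NBr^2U.
\end{equation}
At $B=1$, the momenta conjugate to $N$ and $r$ are $4Y$ and $4NP$, where
\[
Y=rx+2\psi(1-x^2),\quad P=xA+r\nu=x+r\nu H.
\]
The Euler-Lagrange derivatives with respect to $N$, $B$ and $r$ must equal
$2r^2\rho_{tot}$, $-2Nr^2p_r$ and $-4Nrp_t$, respectively. Thus
\begin{gather*}
2Y'=1+x^2-r^2(U+\rho_{tot}),\quad r^2(U-p_r)=(1-x^2)A-2r\nu xH,\\
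(NP)'=N[\nu x+r(p_t-U)],
\end{gather*}
which are Eqs.(\ref{E1})-(\ref{E3}). Eliminating $U$, we obtain two balance
laws valid for every $f$,
\begin{align}
Y'&=\nu Y+x^2A-\tfrac12r^2(\rho+p),\label{Y}\\
rP'&=r\nu(x-P)+2r\nu xH-(1-x^2)A+r^2(p_t-p_r).\label{P}
\end{align}
The second law extends the GR theorem of \cite{BBS} and shows why charge is
needed.

\begin{theorem}
For any smooth $f$, there is no WH with $q\equiv0$, whatever the EoS and
whether or not the energy conditions hold.
\end{theorem}

\begin{proof}
At a zero of $P$ we have $r\nu=-xA$ and $r\nu H=-x$. Hence $AH=1$ if $x\neq0$,
while $\nu=0$ and $A=H=1$ if $x=0$. Since $p_t=p_r$, Eq.(\ref{P}) reduces at
such a point to
\begin{equation}\label{P0}
rP'=-H^{-1}-2x^2.
\end{equation}
Define $\tilde P=P$ where $H\geq0$ and $\tilde P=x$ where $H\leq0$. This
function is continuous, because $P=x$ when $H=0$. Moreover $H\leq0$ forces
$x\neq0$. All zeros of $\tilde P$ therefore lie in the open set $H>0$, and
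$\tilde P'<0$ at each of them by (\ref{P0}). Consequently $\tilde P$ cannot
pass from negative to positive values as $l$ increases.

On the other hand, $\phi$ has a limit at each end, so $\psi\to0$ along some
sequences $l\to\pm\infty$. Along them $H\to1$ and $\tilde P\to\pm1$, which is a
contradiction.
\end{proof}

In particular, the isotropic geometries of \cite{SNH} cannot be completed to
WHs with two flat ends. Charge does not help for linear $f$. In that case
$\psi=0$ and (\ref{Y}) becomes $(x/N)'=-r(\rho+p)/2N$, which forbids flaring
out when $\rho+p\geq0$. For nonlinear $f$, however, $x$ can oscillate while $Y$
stays near zero, and the term $x^2A$ then drives $Y$ to positive values. This
is the mechanism used below.

\section{$f(\G)$ Models and Wormhole Solutions}

Let $\mathfrak{F}$ be the set of $f\in C^\infty(\mathbb{R})$ with
\[
f(0)=0,\quad f_{\G\G}(0)>0,
\]
equipped with the topology of locally uniform convergence of all derivatives.
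The first condition removes the cosmological constant. The class contains the
quadratic models $\chi_1\G^2+\chi_2\G$ with $\chi_1>0$ and the exponential
models $\chi_1(e^{\chi_2\G}-1)$ with $\chi_1>0$, $\chi_2\neq0$. Our WHs have the
following properties, where $Q=q(0)$ and $o(1)$ refers to $Q\to\infty$.
\begin{itemize}
\item[(W1)] The metric is smooth, even in $l$, horizon-free and geodesically
complete, with $r'(0)=0<r''(0)$.
\item[(W2)] Both $r(0)$ and $\min r$ equal $(1+o(1))Q$, and $|K|,|T|,|L|,|S|$
are at most $(1+o(1))Q^{-2}$.
\item[(W3)] At both ends, $N^2$ and $r'^2$ equal
$1-2M/r+q_\infty^2/r^2+O(r^{-5})$, where $M$ and $q_\infty$ equal $(1+o(1))Q$.
\end{itemize}

\begin{theorem}
Let $f\in\mathfrak{F}$, $w\in\mathbb{R}$ and $m_0>0$. For every sufficiently
large $Q$ there is a WH satisfying (W1)-(W3) whose sources are a radial
electric field and a charged perfect fluid with $\rho\geq0$ and $p=w\rho$. The
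fluid is confined to two compact layers, and its total proper energy is less
than $Q^{-m_0}$. For $-1/3\leq w\leq1$, all four energy conditions hold
everywhere.
\end{theorem}

\begin{theorem}
There is a residual, hence dense, subset of $\mathfrak{F}$ in which every model
has a sequence of WHs satisfying (W1)-(W3) with $Q\to\infty$ and $\rho=p=0$.
Their only source is a source-free Maxwell field, which may be taken electric
or magnetic.
\end{theorem}

We first write the field equations as a fast oscillator coupled to slow
variables. We then show that a small oscillation opens an $AdS_2\times S^2$
neck into an RN exterior. The oscillation has to be cancelled in order to reach
a flat end. This is done by a fluid layer in Case I and by the model itself in
Case II.

\subsection*{Slow and fast variables}

A term linear in $\G$ does not affect the equations, so we take $f_\G(0)=0$. We
use $Q$ as the unit of length, which replaces $f(\G)$ by $Q^2f(\G/Q^4)$ and
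makes $q(0)=1$. In terms of the original $f$, we set
\[
\ep=\sqrt{f_{\G\G}(0)}\,Q^{-3},\quad\lambda=Q^{-4}.
\]
A dot denotes $d/d\sigma$, where $d\sigma=dl/r$. We define
\begin{gather*}
u=1/r,\quad h=\ep u^4,\quad\mu=r(1-x),\quad b=r^2\nu,\quad v=r^6\phi/\ep^2,
\quad\eta=r^3\psi/\ep,\\
k=r^3K,\quad j=r^3T,\quad\Lambda=r^3(L-T),\quad g=r^6\G,\quad
\hat\rho=r^3\rho,\quad\hat p=r^3p.
\end{gather*}
It follows that
\[
x=1-u\mu,\quad k=\mu(1+x),\quad j=-bx,\quad A=1-4hub\eta,\quad H=1-4hx\eta.
\]
With $\vartheta=\lambda u^6$, we also have $r^3U=h^2uW$ and
\[
v=\frac{f_\G(\vartheta g)}{\vartheta f_{\G\G}(0)},\quad
W=\frac{\vartheta gf_\G(\vartheta g)-f(\vartheta g)}{2\vartheta^2f_{\G\G}(0)}.
\]
These expressions are smooth at $\vartheta=0$, where $v=g$ and $W=g^2/4$. Hence
$g$ and $W$ are smooth functions of $(v,\vartheta)$ for bounded $v$ and small
$\vartheta$.

The difference of (\ref{E1}) and (\ref{E2}) is $K(D-A)+2H(L-T)=\rho+p$, which
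determines $\psi'$. We add (\ref{E2}) and (\ref{E3}), multiply by $K$, and
eliminate $KD$ by this relation and $SK$ by (\ref{GB}). The result is
\begin{align}
(kA-4jH)\Lambda={}&2kh^2uW-k^2A-2kj(A+H)+2j^2H-\tfrac18Hg\nonumber\\
&-2k\hat p-j(\hat\rho+\hat p).\label{Lam}
\end{align}
With this value of $\Lambda$, the field equations become
\begin{align}
\dot u&=-ux,\quad\dot h=-4xh,\quad\dot\mu=x(\mu-b)+\Lambda,\nonumber\\
\dot b&=2xb-ub^2-\frac{g/8-2j(j+\Lambda)}{k},\label{slow}\\
h\dot v&=\eta+6hxv,\quad
h\dot\eta=h(3x+ub)\eta+\frac{2H\Lambda-\hat\rho-\hat p}{4k},\label{fast}
\end{align}
together with Eq.(\ref{E2}) in the form
\begin{equation}\label{con}
uq^2=kA+2jH-h^2uW+\hat p.
\end{equation}
These steps are reversible. Given $\hat\rho$ and $\hat p$, a solution of
(\ref{Lam})-(\ref{fast}) with $u$, $k$ and $kA-4jH$ positive solves all the
field equations, provided that (\ref{con}) gives $q^2>0$. The lapse is
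$N=\exp\int ub\,d\sigma$.

Put $y=(u,\mu,b,\lambda)$ and $z=(v,\eta)$. Without fluid, the system has the
form
\[
\dot y=X(y,z,h),\quad h\dot z=\Xi(y,z,h),\quad\dot h=-4xh,
\]
where $X$ and $\Xi$ are smooth, also at $u=0$ and $h=0$. At $h=0$ we find
\[
\Xi=\left(\eta,\frac{\Lambda}{2k}\right),\quad
\Lambda=\frac{g_0-g}{8(k-4j)},\quad g_0=8(2j^2-4jk-k^2).
\]
Thus $\Xi$ vanishes at the point $z=Z_0(y)$ given by $g=g_0$, $\eta=0$. Its
Jacobian there is
\[
\mathsf{M}_0=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix},\quad
\omega^2=\frac{\partial g/\partial v}{16k(k-4j)}.
\]
The reduced flow $X_0(y)=X(y,Z_0(y),0)$ is that of Einstein-Maxwell theory. We
need two of its orbits at $\lambda=0$,
\[
\Sigma_1=\{u=\mu=1,\ 0\leq b\leq1\},\quad
\Sigma_2=\{\mu=b=1,\ 0\leq u\leq1\}.
\]
The first is half of global $AdS_2\times S^2$ and the second is the extremal RN
exterior. They meet at the equilibrium $y_c=(1,1,1,0)$. On both of them
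\begin{equation}\label{RN}
k=2-u,\quad j=u-1,\quad k-4j=6-5u,\quad\G=\G_0(u)\equiv8u^6(6-12u+5u^2).
\end{equation}
We fix a compact neighbourhood $\mathcal{K}$ of $\Sigma_1\cup\Sigma_2$ so small
that $k$, $k-4j$ and $\omega^2$ are positive on it.

Below, $n$ is a large integer, fixed before $Q\to\infty$. The positive
constants $c,C$ and those implicit in $O(\cdot)$ may depend on $n$, but not on
$Q$ or on the shooting parameters. All estimates involve only finitely many
derivatives of $f$ near $0$, so they hold uniformly on a neighbourhood of $f$
in $\mathfrak{F}$. The first lemma uses the standard expansion of a slow
manifold \cite{Mac}.

\begin{lemma}
There are a smooth function $\tau(y)$ with $\tau(y_c)=-1$ and a constant $C_0$,
both independent of $n$, with the following property. For each $n\geq4$ there
is a smooth $Z(y,h)=Z_0(y)+O(h)$ such that, for $y\in\mathcal{K}$, small $h$
and no fluid, the deviation $\zeta=z-Z$ satisfies
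\begin{equation}\label{zeta}
h\dot\zeta=\mathsf{M}\zeta+O(|\zeta|^2+h^{n+2}),\quad
\mathsf{M}(y,h)=\mathsf{M}_0+O(h).
\end{equation}
Moreover $J=\sqrt{\det(\mathsf{M}\zeta,\zeta)}$ is a norm uniformly equivalent
to $|\zeta|$, and for $0<|\zeta|\leq h^2$,
\begin{equation}\label{J}
\left|\dot J-\tfrac12\tau J\right|\leq\left(C_0|X_0(y)|+\tfrac1{10}\right)J+h^n.
\end{equation}
\end{lemma}

\begin{proof}
Take $Z=\sum_{i=0}^{n+1}h^iZ_i(y)$ and consider the defect
\[
\Xi(y,Z,h)-h\,\partial_yZ\,X(y,Z,h)+4xh^2\partial_hZ.
\]
For $i\geq1$, its coefficient of $h^i$ is $\mathsf{M}_0Z_i$ plus terms
involving only $Z_0,\dots,Z_{i-1}$. Since $\mathsf{M}_0$ is invertible, the
defect can be made $O(h^{n+2})$. Taylor expansion about $z=Z$ gives
(\ref{zeta}) with $\mathsf{M}=\partial_z\Xi-h\,\partial_yZ\,\partial_zX$. We
define $\tau$ by $\mathrm{tr}\,\mathsf{M}=h\tau+O(h^2)$.

We have $J^2=\omega^2\zeta_1^2+\zeta_2^2+O(h|\zeta|^2)$. The Cayley-Hamilton
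theorem gives
$\det(\mathsf{M}^2\zeta,\zeta)=(\mathrm{tr}\,\mathsf{M})J^2$, and so
\[
\frac{d}{d\sigma}J^2=\frac{\mathrm{tr}\,\mathsf{M}}{h}J^2
+\det(\dot{\mathsf{M}}\zeta,\zeta)+O(hJ^2+h^{n+1}J).
\]
As $\dot{\mathsf{M}}=\partial_y\mathsf{M}_0\,X_0+O(h)$, this proves (\ref{J})
for small $h$.

It remains to evaluate $\tau$ at $y_c$, where $x=j=0$ and $k=H=1$. There
Eq.(\ref{Lam}) gives $\Lambda=-1+(2h^2W-g/8)/(1-4h\eta)$ with $g=-8+O(h)$.
Hence $\partial_\eta\Lambda=4h+O(h^2)$ and
$\mathrm{tr}\,\partial_z\Xi=3h+O(h^2)$. Since $\partial_bg_0=0$ and $\dot u$ is
independent of $z$, we also have
\[
\mathrm{tr}(\partial_yZ_0\,\partial_zX)=\partial_\mu g_0\,\partial_g\Lambda
=(-32)\left(-\tfrac18\right)=4.
\]
Thus $\tau(y_c)=3-4=-1$.
\end{proof}

\subsection*{The neck}

\begin{lemma}
Let $\ep^{n/24}\leq a\leq\ep^3$. For large $Q$ there is an even solution
without fluid, with $q=1$ and $r'(0)=0<r''(0)$, which depends continuously on
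$(Q,a)$ and exists until $u=1/2$. Up to that time, $y$ is within $o(1)$ of
$\Sigma_1\cup\Sigma_2$ and
\begin{equation}\label{neck}
a^{23}\leq J\leq Ca,\quad\sigma\leq21\ln(1/a).
\end{equation}
Whenever $u\leq7/8$, we have $\sigma\geq c\ln(1/\ep)$ and $\mu,b=1+o(1)$.
\end{lemma}

\begin{proof}
\emph{Initial data.} For $x=\eta=0$, the conditions $q=1$ and $\Lambda=0$ read
\begin{equation}\label{BR}
u^{-2}-1=h^2W,\quad u^{-2}+g/8=2h^2W.
\end{equation}
By the implicit function theorem they have a solution
$(u_*,v_*)=(1,-8)+o(1)$. Keeping these values fixed while $b$ evolves gives an
exact $AdS_2\times S^2$ solution. Along it, $\zeta=\zeta_*(b,\ep,\lambda)$ is a
smooth function which is $O(\ep)$, with $\ep$ and $\lambda$ treated as
independent. If $\zeta_*=O(\ep^i)$ on an interval of $b$, then so is
$\partial_b\zeta_*$. For $i\leq n+1$, Eq.(\ref{zeta}) then improves the bound
to $O(\ep^{i+1})$. By induction, $\zeta_*=O(\ep^{n+2})$.

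At $\sigma=0$ we take $x=b=\eta=0$ and $v=v_*+a$. The first equation in
(\ref{BR}) fixes $u=u_*+O(\ep^2a)$. Then $\zeta(0)=(a,0)+o(a)$ and
$\Lambda(0)=-a/8+o(a)$. Since $\dot x=u(bx-\Lambda)$, we get
$\dot x(0)\geq ca$. The data are invariant under $l\to-l$, so the solution is
even.

\emph{Slow variables.} Consider the maximal interval on which $y$ is interior
to $\mathcal{K}$, $u>1/2$ and $0<|\zeta|<h^2$. On it, $\Lambda$, $A-1$, $H-1$
and $\psi$ are $O(\ep)$, and $\dot z=O(1)$. Equation (\ref{con}) gives
$k+2j=u+O(\ep)$. Combining this with (\ref{slow}) and (\ref{Y}), we have
\begin{gather}
\dot b=u(1-b^2)+O(\ep),\quad1-u^2=x^2+2bux+O(\ep),\label{s1}\\
\dot Y=ubY+x^2A/u,\quad x=uY+O(\ep).\label{s2}
\end{gather}
Hence $b\geq0$ and $|1-b|\leq e^{-\sigma/2}+C\ep$, while $Y$ increases from
$Y(0)=0$. It follows that $|x|+|1-u|\leq C(Y+\ep)$, and so
\begin{equation}\label{dist}
|y-y_c|\leq C(Y+e^{-\sigma/2}+\ep).
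\end{equation}
Since $Y$ is bounded on the interval, (\ref{s2}) gives
$\dot Y\leq C(Y+\ep^2)$. Thus $Y\leq\ep$ for $\sigma\leq c\ln(1/\ep)$, and
during this time $y$ is within $O(\ep)$ of $\Sigma_1$. Afterwards $b=1+o(1)$,
so (\ref{s1}) gives $(x+u)^2=1+o(1)$. As $x\geq-C\ep$, we obtain $\mu=1+o(1)$
and $u\leq1+C\ep$. Therefore $y$ never approaches the boundary of
$\mathcal{K}$.

\emph{Length of the interval.} From $\dot x(0)\geq ca$ and $\ddot x=O(1)$, we
have $x\geq ca\sigma$ for $\sigma\leq ca$. By (\ref{s2}), $Y\geq ca^5$ at all
later times. For $\sigma\geq2$ we have $ub\geq1/4$ and thus $\dot Y\geq Y/4$.
Since $Y$ is bounded, this yields
\[
\sigma\leq20\ln(1/a)+C\leq21\ln(1/a),\quad\int Y\,d\sigma\leq C.
\]

\emph{Fast variables.} Both $|X_0|$ and $|\tau+1|$ are bounded by a multiple of
the right side of (\ref{dist}). Its first two terms have bounded integrals.
Integrating (\ref{J}), we find
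\[
cae^{-\sigma}-C\ep^n\leq J\leq Ca+C\ep^n.
\]
Since $e^{-\sigma}\geq a^{21}$ and $\ep^n\leq a^{24}$, this proves
(\ref{neck}). In particular $|\zeta|$ reaches neither $0$ nor $h^2$, so the
interval ends with $u=1/2$.
\end{proof}

\subsection*{The flat end}

The next lemma reduces asymptotic flatness to the vanishing of one continuous
function. Its proof is a form of Wa\.zewski's exit argument \cite{Waz}. From
now on, we assume
\[
\tfrac25(n-1)>C_1\equiv1+\max_{\mathcal{K}}\left(|\tau|/2+C_0|X_0|\right).
\]

\begin{lemma}
Consider a continuous family of data at $\sigma=\sigma_2$, evolved without
fluid, with $1/2\leq u\leq7/8$, $\mu,b=1+o(1)$ and $|\zeta|\leq h^2$ uniformly.
There is a continuous function of the parameters,
\[
\zeta^\sharp=\zeta(\sigma_2)+O(\ep^{n-1}),
\]
with the following property. If $\zeta^\sharp=0$, the solution exists for all
$\sigma\geq\sigma_2$, stays within $o(1)$ of $\Sigma_2$ with $J<h^{n-1}$, and
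satisfies (W3).
\end{lemma}

\begin{proof}
If $J\geq h^{n-1}$ initially, put $\zeta^\sharp=\zeta(\sigma_2)$. Otherwise
follow the solution while $J<h^{n-1}$, $x>1/10$ and $y$ is interior to
$\mathcal{K}$. Here $q=1+o(1)$ is constant, $\Lambda=O(h)$ and
$k+2j=uq^2+O(h)$. Define $m=(k+uq^2)/2$, so that $x^2=1-2mu+q^2u^2$. From
$\dot k=x(k+2j+2\Lambda)$ we obtain
\[
\dot m=\tfrac12x(k+2j-uq^2)+x\Lambda=O(h).
\]
Since $h$ decays exponentially, $m=1+o(1)$ throughout. Hence
$x=1-u+o(1)\geq1/8-o(1)$, and both $\mu=k/(1+x)$ and $b=-j/x$ equal $1+o(1)$.
The solution can therefore leave this region only through $J=h^{n-1}$. At such
a point, (\ref{J}) gives
\[
\frac{d}{d\sigma}\ln\frac{J}{h^{n-1}}\geq4(n-1)x-C_1>0.
\]
Let $\zeta^\sharp$ be the value of $\zeta$ at the first exit, and put
$\zeta^\sharp=0$ if there is no exit. Exits are transversal, so $\zeta^\sharp$
is continuous at parameters with a finite exit time, including those with
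$J=h^{n-1}$ initially. Near a parameter with no exit, the exit times tend to
infinity and $|\zeta^\sharp|\leq Ch^{n-1}\to0$. Thus $\zeta^\sharp$ is
continuous everywhere, and it vanishes only if there is no exit.

In that case $u\to0$ and $m=M+O(u^4)$ for a constant $M=1+o(1)$. Moreover
\[
\frac{d\ln N}{dr}=-\frac{ju^2}{x^2}=\frac{(m-uq^2+O(h))u^2}{x^2}.
\]
Integration and a rescaling of $t$ give (W3). Also $\G=u^6g\to0$.
\end{proof}

It remains to describe a thin layer between the neck and the end. We use the
complex amplitude $\Z=\omega\zeta_1+i\zeta_2$, and define $\Z^\sharp$ from
$\zeta^\sharp$ with $\omega$ taken at $\sigma_2$. Let the solution of Lemma 2
reach $u=u_1+o(1)$ at $\sigma_1$, where $0.7\leq u_1\leq5/6$, with amplitude
$\Z_1$. Let $\omega_1$ be the value of $\omega$ on $\Sigma_2$ at $u_1$. Write
$\sigma=\sigma_1+h(\sigma_1)\xi$, and let $\sigma_2$ correspond to a fixed value
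$\xi=\xi_1$.

Suppose that, for $0\leq\xi\leq\xi_1$, the field $X$ is changed by $O(\delta)$
and $\Xi$ by $(0,\delta\Phi(\xi))+o(\delta)$. Here $\Phi$ is bounded and
$\ep^{n-2}\leq\delta\leq\ep^3$. Across the layer $y$ changes by $O(\ep)$, and
(\ref{zeta}) becomes
\[
\frac{d\Z}{d\xi}=-i\omega_1\Z+i\delta\Phi+o(\delta+|\Z|).
\]
Gronwall's inequality gives $|\zeta|\leq C\ep^3$, so Lemma 3 applies at
$\sigma_2$. Since $\ep^{n-1}=o(\delta)$, we obtain
\begin{equation}\label{match}
e^{i\omega_1\xi_1}\Z^\sharp=\Z_1+i\delta\int_0^{\xi_1}e^{i\omega_1\xi}
\Phi\,d\xi+o(\delta+|\Z_1|).
\end{equation}

Any zero of $\Z^\sharp$ yields a WH by reflection in $l$. Property (W2) follows
from (\ref{RN}) and $\Lambda=o(1)$, and (W3) follows from Lemma 3. The lapse is
bounded above and below by positive constants, so there is no horizon. Along
any geodesic, conservation of the Killing energy and of the norm of the tangent
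bounds both the rate of change of $t$ and the spatial speed. The slices are
complete, so the geodesic is complete. This gives (W1).

\subsection*{Case I: Charged perfect fluid}

\begin{proof}[Proof of Theorem 2]
Fix an integer $d\geq3$ and $n\geq24(d+1)$. Take $a=\ep^{d+1}$ and
$\delta=\ep^d$, so that $\Z_1=o(\delta)$. By (\ref{Lam}) and (\ref{fast}), a
fluid with $\hat p=w\hat\rho$ adds $c_w\hat\rho$ to the second component of
$\Xi$. At $h=0$ and on $\Sigma_2$,
\[
c_w=-\frac{k(1+5w)-2j(1+w)}{4k(k-4j)}
=-\frac{4+12w-(3+7w)u}{4(2-u)(6-5u)}.
\]
The numerator does not vanish identically in $u$ for any $w$. We choose
$u_1\in\{3/4,4/5\}$ so that $c_w\neq0$, and let $\sigma_1$ be the first time at
which $u=u_1$.

Let $\beta\geq0$ be the convolution of a nonzero smooth bump with the indicator
function of $[0,2\pi/\omega_1]$. We arrange that its support lies in
$(0,\xi_1)$. Its Fourier transform vanishes at $\omega_1$ and $2\omega_1$. For
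$s=(s_1,s_2)$ in the closed unit disc, we take
\[
\hat\rho=\delta\,\beta(\xi)(1+s_1\cos\omega_1\xi+s_2\sin\omega_1\xi)\geq0,
\quad\hat p=w\hat\rho.
\]
Equation (\ref{match}) becomes
\[
\frac{e^{i\omega_1\xi_1}\Z^\sharp}{\delta}
=\frac{ic_w}{2}(s_1+is_2)\int\beta\,d\xi+o(1),
\]
uniformly in $s$. The left side is continuous on the disc and has winding
number one on its boundary. It therefore has a zero.

For this value of $s$, Eq.(\ref{con}) defines a smooth positive $q=1+o(1)$ in
the layer. By (\ref{TOV}), the charge density vanishes outside the support of
$\rho$. The proper energy of each layer is
$\frac12\int\hat\rho\,d\sigma=O(\ep^{d+1})$. In the original units this is
$O(Q^{-3d-2})$, so it suffices to take $3d+2>m_0$. The energy conditions follow
from section \textbf{2}.
\end{proof}

The charge density of the fluid is fixed by (\ref{TOV}), and the two layers
carry opposite charges. For dust, its ratio to the mass density has magnitude
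$b/q=1+o(1)$. The theorem includes the value $w=-1$ used in \cite{SNH}, for
which the null, weak and dominant conditions hold.

\subsection*{Case II: Pure Maxwell field}

Without fluid, the only shooting parameters are $Q$ and $a$. We show that a
tiny bump in $f$ excites the oscillator, and that these two parameters can be
tuned to cancel the excitation for an open set of models.

\begin{proof}[Proof of Theorem 3]
Fix $f\in\mathfrak{F}$ and an integer $\ell\geq0$. Put $d=70+3\ell$ and take
$n\geq24(d+1)$. Let $\mathcal{N}$ be an open neighbourhood of $f$ on which the
preceding estimates are uniform. Let $\chi\geq0$ be a nonzero smooth function
supported in $(0,1)$. In the original units, define
\[
f_*(\G)=Q_0^{-3d-11}\,
\chi\left(\frac{Q_0^7\G+\Gamma^{-4}Q_0^3}{\gamma}\right).
\]
The constants $\Gamma>1$ and $\gamma>0$ are chosen below, in this order. As
$Q_0\to\infty$, the function $f_*$ tends to zero in $C^\ell$, and it vanishes
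near $\G=0$. We claim that, for large $Q_0$, every model $f_1+f_*$ with
$f_1\in\mathcal{N}$ has a WH without fluid and with $Q_0\leq Q\leq\Gamma Q_0$.

We apply the lemmas to $f_1$ with $a=\ep^s$, on the rectangle
\[
(Q,s)\in[Q_0,\Gamma Q_0]\times[3,d+1].
\]
In units of $Q$, the bump lies in an interval of width $O(\ep)$ whose lower end
is $\G_1=-(Q/\Gamma Q_0)^4\in[-1,-\Gamma^{-4}]$.

\emph{Position of the layer.} The function $\G_0$ of (\ref{RN}) is positive on
$(0,0.7]$ and less than $-1$ at $u=5/6$. Its derivative
$d\G_0/du=32u^5(5u-3)(2u-3)$ is negative on $[0.7,1]$. Hence
$\G_0(u_1)=\G_1$ for exactly one $u_1$, and $0.7<u_1<5/6$. Equation
(\ref{fast}) gives $d(u^6v)/d\sigma=u^6\eta/h$. The first component of the
defect in Lemma 1 gives the $O(h)$ term of $\eta$. For $|\zeta|\leq C\ep^3$ and
$0.7\leq u\leq7/8$, it follows that
\begin{equation}\label{Gdot}
\frac{d}{d\sigma}(u^6v)=-u(1-u)\frac{d\G_0}{du}+o(1)>0.
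\end{equation}
For the model $f_1$, the quantity $u^6v$ is a function of $\G$ with derivative
$1+o(1)$. Thus the solution of Lemma 2 first reaches $\G_1$ transversally, at a
time $\sigma_1$ that is continuous in $(Q,s)$, and with $u=u_1+o(1)$. Until
then it also solves the equations of $f_1+f_*$.

\emph{Effect of the bump.} Let $\chi_{,1}$ denote the derivative of $\chi$. The
bump adds $\delta u^{-6}\chi_{,1}$ to $v$ as a function of $g$, where
\[
\delta=\frac{Q^4Q_0^{-3d-4}}{\gamma f_{1,\G\G}(0)},\quad
c\ep^d\leq\delta\leq C\ep^d.
\]
Since $\delta/\ep\to0$, this relation remains invertible. At given $v$, the
function $g$ changes by $-\delta u^{-6}\chi_{,1}+o(\delta)$ and $W$ by
$O(\delta)$. So $|\zeta|\leq C\ep^3$ persists across the layer. By
(\ref{Gdot}), the argument of $\chi$ is then $\kappa\xi/\gamma+o(1)$, where
\[
\kappa=-Q_0^7Q^{-4}\ep\,u_1^5(1-u_1)\frac{d\G_0}{du}(u_1).
\]
This number lies between positive bounds that depend on $\Gamma$ but not on
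$\gamma$. We choose $\gamma$ so that $\varpi=\omega_1\gamma/\kappa\leq1$, and
$\xi_1$ so that $\kappa\xi_1/\gamma\geq2$. Equation (\ref{match}) now applies
with $\Phi=\omega_1^2u_1^{-6}\chi_{,1}(\kappa\xi/\gamma)$. An integration by
parts gives
\begin{equation}\label{m2}
e^{i\omega_1\xi_1}\Z^\sharp=\Z_1+\delta\Delta+\mathcal{E},\quad
\Delta=\frac{\omega_1^3\gamma^2}{u_1^6\kappa^2}
\int_0^1e^{i\varpi\theta}\chi(\theta)\,d\theta.
\end{equation}
Here $\mathcal{E}=o(\delta+|\Z_1|)$ is continuous, and
$c\leq\mathrm{Re}\,\Delta\leq|\Delta|\leq C$.

If $\Z^\sharp=0$, then $\G$ keeps increasing until $u=0.7$ by (\ref{Gdot}), and
$\G\geq-o(1)$ afterwards. The solution never meets the bump again, so it is a
WH of $f_1+f_*$.

\emph{Modulus and phase.} By (\ref{neck}), $\Z_1$ never vanishes. On the side
$s=3$ of the rectangle, $|\Z_1|\geq c\ep^{69}$ and so $|\Z_1|/\delta\to\infty$.
On the side $s=d+1$, we have $|\Z_1|/\delta\to0$.

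Along the neck, (\ref{zeta}) and (\ref{neck}) give
$\dot\Z=-i(\omega/h)\Z+O(|\Z|)$. Let $\Theta$ be the value at $\sigma_1$ of the
continuous phase $-\arg\Z$, which starts near zero. The bounds on $\sigma_1$ in
Lemma 2 yield
\[
c_2\frac{\ln(1/\ep)}{\ep}\leq\Theta\leq C_2\frac{\ln(1/\ep)}{\ep},
\]
with $c_2$ and $C_2$ independent of $\Gamma$ and $\gamma$. We choose $\Gamma$ so
that $c_2\Gamma^3\geq2C_2$. Since $\ep\propto Q^{-3}$, the minimum of $\Theta$
on the side $Q=\Gamma Q_0$ then exceeds its maximum on the side $Q=Q_0$ by an
amount tending to infinity.

Put $\mathcal{E}_2=\mathcal{E}/(\delta+|\Z_1|)$ and
$\mathcal{E}_1=\mathcal{E}_2|\Z_1|/\Z_1$. Both are continuous and $o(1)$, and
$\mathcal{E}=\mathcal{E}_1\Z_1+\delta\mathcal{E}_2$. By (\ref{m2}), the
equation $\Z^\sharp=0$ is equivalent to
\[
\frac{\Z_1}{\delta}=-\frac{\Delta+\mathcal{E}_2}{1+\mathcal{E}_1}.
\]
The right side has a bounded continuous logarithm $\Upsilon$. For a suitable
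integer $n_0$, the function
\[
\ln(|\Z_1|/\delta)-i(\Theta-2\pi n_0)-\Upsilon
\]
has real parts of opposite signs on the two sides of constant $s$. Its
imaginary parts have opposite signs on the two sides of constant $Q$. The
Poincar\'e-Miranda theorem \cite{Kul} states that a continuous map from a
rectangle to the plane with these boundary signs has a zero. This proves the
claim.

\emph{Genericity.} For a positive integer $n_1$, let $\mathfrak{F}_{n_1}$
consist of the models having a WH without fluid which satisfies (W1)-(W3) with
$Q\geq n_1$ and with all $o(1)$ terms smaller than $1/n_1$. For large $Q_0$, the
open set $\mathcal{N}+f_*$ lies in $\mathfrak{F}_{n_1}$. It contains $f+f_*$,
which is as close to $f$ in $C^\ell$ as we wish. Since $f$ and $\ell$ were
arbitrary, $\mathfrak{F}_{n_1}$ has dense interior. Now $\mathfrak{F}$ is an
open subset of a Fr\'echet space, so Baire's theorem shows that
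$\bigcap\mathfrak{F}_{n_1}$ is residual and dense. Finally, a duality rotation
turns the electric field into a magnetic one with the same stress tensor.
\end{proof}

\section{Equilibrium and Stability}

The gravitational, hydrostatic and electric forces balance exactly in these
WHs, because the TOV equation (\ref{TOV}) follows from the field equations. The
WHs are also traversable with small stresses. Static observers have
acceleration $|\nu|\leq(1+o(1))/Q$. By (W2), a radial traveler moving relative
to them at half the speed of light or less feels a tidal field of order
$Q^{-2}$. For the WHs of Theorem 2, Lemma 2 shows that the proper distance
between the two layers is of order $Q\ln Q$. The neck is deeply red-shifted,
since $N(0)/N(\infty)\to0$ as $Q\to\infty$. We do not assert that $r$ is
monotonic on each side of $l=0$, as the standing wave ripples the neck.

In \cite{SNH}, the balance of forces was interpreted as stability. Since every
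static solution satisfies (\ref{TOV}), this balance does not test the response
to perturbations. We make no claim of dynamical stability, and in fact expect
these WHs to be unstable. Near $y_c$, the oscillation behaves to leading order
as $\exp[(-\frac12\pm\frac{i}{4\ep})\sigma]$. This is the behavior of a static
field on $AdS_2$ whose squared mass lies below the Breitenlohner-Freedman bound
\cite{BF}. Stable static spherical WHs are also known to be absent from the
closely related Horndeski theories \cite{EM}. A proof of instability would
require the time-dependent equations, which we have not analyzed.

\section{Final Remarks}

In this paper, we have asked whether $R+f(\G)$ gravity has static spherical WHs
with two flat ends and ordinary isotropic matter. For a neutral perfect fluid
the answer is negative for every smooth $f$. With charge, the answer is
positive for every model with $f(0)=0$ and $f_{\G\G}(0)>0$ and for every linear
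EoS. In particular, the quadratic and exponential models have smooth and
geodesically complete WHs which flare out and obey all four energy conditions.
No distributional shell is needed and $f$ is not adapted to the metric. The
throat can be arbitrarily large, and the mass of the fluid can be made smaller
than any prescribed inverse power of the throat radius. For generic models in
the same class, a source-free Maxwell field is the only matter required.

The standing wave has wavelength of order $\sqrt{f_{\G\G}(0)}/Q^2$ in the neck.
These WHs are therefore solutions of the full fourth-order theory, and do not
arise when $f$ is treated as a perturbative correction to GR. Our argument does
not cover $f_{\G\G}(0)\leq0$. It also does not decide whether the quadratic and
exponential models themselves belong to the generic set of Theorem 3.

\end{document}
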